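\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Orc}{Orc}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\title[The inner derivation constant]{The values of the inner derivation constant of a $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a unital $C^*$-algebra $A$, let $K(A)$ be the best constant in the estimate $d(a,Z(A))\leq K(A)\|\ad a\|$, and let $K_s(A)$ be the best constant for self-adjoint $a$. It is known that $K_s(A)$ is a half-integer or infinite, and that the smallest values of $K(A)$ form a discrete list of algebraic numbers. We prove that this discreteness does not persist: every real number $\geq 578$ is a value of $K(A)$. More precisely, for each integer $n\geq 1155$ the values of $K(A)$ on the algebras with $K_s(A)=n/2$ form exactly the interval $[n/2,n/\sqrt3]$. All of them are taken on explicit separable algebras whose irreducible representations have dimension at most two.

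By localizing over the center we also obtain a formula for $K(A)$, valid for every noncommutative unital $C^*$-algebra, which involves only the topology of the primitive ideal space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
An element $a$ of a unital $C^*$-algebra $A$ that is close to the center $Z(A)$ almost commutes with the unit ball of $A$. Indeed, the inner derivation $\ad a$ has norm at most $2\,d(a,Z(A))$. The converse is measured by the smallest constant $K(A)\in[0,\infty]$ for which
$$
d(a,Z(A))\leq K(A)\,\|\ad a\|;\qquad (a\in A),
$$
and by its analogue $K_s(A)$ for self-adjoint elements. Kadison, Lance and Ringrose \cite{KLR67} showed that such an estimate holds precisely when the inner derivations form a norm closed set, and that it can fail. Stampfli \cite{Sta70} and Zsid\'o \cite{Zsi73} found the value $1/2$ for noncommutative primitive $C^*$-algebras and von Neumann algebras, respectively. The constants were studied systematically by Archbold \cite{Arc78}. The basic problems are to find which values they take, and to compute them from the ideal structure of $A$.

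For $K_s(A)$ both problems were solved by Somerset \cite{Som93}. If $A$ is noncommutative, then $K_s(A)=\frac12\Orc(A)$, where $\Orc(A)\in\{1,2,\ldots,\infty\}$ is read off from the primitive ideal space $\Prim A$. The constant $K(A)$ is more delicate. Somerset \cite{Som94} proved that its only positive values below $1$ are $1/2$ and $1/\sqrt3$. Archbold and Somerset \cite{AS04} went further by relating $K(A)$ to constrained optimization problems for the bounding radius of planar sets. The outcome ({\it cf.}\ also \cite{AKS12}) is that the positive values of $K(A)$ up to $\frac12+\frac1{\sqrt3}$ are
\begin{equation}
\label{eq:list}
\frac12,\qquad \frac1{\sqrt3},\qquad 1,\qquad \frac{3+8\sqrt2}{14},\qquad \frac4{\sqrt{15}},\qquad \frac12+\frac1{\sqrt3}.
\end{equation}
To our knowledge it has remained open how this list continues, and even whether the set of all values is countable.

In this paper we determine all large values of $K(A)$, together with their relation to $K_s(A)$. We show that
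$$
\bigl\{K(A): K_s(A)=n/2\bigr\}=\Bigl[\frac n2,\frac n{\sqrt3}\Bigr]
$$
for every integer $n\geq1155$ (Theorem \ref{thm:range}). In particular, the set of values of $K(A)$ contains a half-line (Corollary \ref{corl:halfline}), so that neither the discreteness nor the algebraicity seen in \eqref{eq:list} is a general feature. We do not determine the full set of values for $2\leq n\leq1154$. As for the second problem, we express $K(A)$ in terms of finite open covers of $\Prim A$ labelled by complex numbers, without any restriction on the size of $K(A)$ (Theorem \ref{thm:formula}). Hence, among noncommutative unital $C^*$-algebras, $K(A)$ is a topological invariant of $\Prim A$ and in particular a Morita invariant (Corollary \ref{corl:top}).

The formula is proved in Section \ref{sect:localization} by viewing $A$ as an algebra of sections over the spectrum of its center. The examples have a single exceptional fiber, the algebra of continuous functions on a solid equilateral triangle. Their analysis rests on a result in plane geometry, proved in Section \ref{sect:triangle}: a map on a large equilateral triangle that keeps distances $\leq1$ at most $1$ cannot increase the circumradius, even though it can increase the diameter (Theorem \ref{thm:triangle}). We prove this by constructing an infinite web of segments of integer length that is in equilibrium under tension. The use of equilibrium stresses to obtain distance inequalities comes from rigidity theory, see Connelly \cite{Con82}.

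\section{Inner derivations}
\label{sect:der}
All $C^*$-algebras denoted by $A$ or $B$ are unital. We write $(\ad a)(b)=ab-ba$.

\begin{defn}
The constant $K(A)$ is the supremum of $d(a,Z(A))$ over all $a\in A$ with $\|\ad a\|\leq1$. The constant $K_s(A)$ is the same supremum taken over self-adjoint $a$.
\end{defn}

Since $\|\ad a\|\leq2\,d(a,Z(A))$, we have $\frac12\leq K_s(A)\leq K(A)$ if $A$ is noncommutative. It is also clear that
\begin{equation}
\label{eq:sum}
K(A\oplus B)=\max\{K(A),K(B)\},
\end{equation}
and likewise for $K_s$.

For an element $b$ of a unital $C^*$-algebra and for a non-empty bounded set $S\subset\C$ we put
$$
r(b):=\min_{\lambda\in\C}\|b-\lambda\|,\qquad \rad S:=\min_{\lambda\in\C}\,\sup_{z\in S}|z-\lambda|.
$$
We need two classical facts on $\rad S$, for which we refer to \cite{DGK63}. By Helly's theorem, $\rad S$ is the supremum of the radii of the subsets of $S$ with at most three points. By Jung's theorem, $\rad S\leq \diam S/\sqrt3$.

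Stampfli's theorem \cite{Sta70} states that $\|\ad b\|=2r(b)$ for an element $b$ of a primitive unital $C^*$-algebra. Applying it to all primitive quotients of $A$ gives
\begin{equation}
\label{eq:stampfli}
\|\ad a\|=2\sup_{P\in\Prim A}r(a+P);\qquad(a\in A).
\end{equation}
The following lemma is also essentially due to Stampfli ({\it cf.}\ \cite{Rie14} for the formulation in terms of variances).

\begin{lma}
\label{lma:state}
If $b\in B$ and $\|b\|=r(b)$, then there is a state $\phi$ on $B$ such that $\phi(b^*b)=\|b\|^2$ and $\phi(b)=0$.
\end{lma}
\begin{proof}
The function
$$
\phi\bigl((b-\lambda)^*(b-\lambda)\bigr)=\phi(b^*b)-|\phi(b)|^2+|\lambda-\phi(b)|^2
$$
is continuous and affine in the state $\phi$, and continuous and convex in $\lambda$. The minimax theorem, applied on the disc $|\lambda|\leq2\|b\|$, yields
$$
r(b)^2=\max_\phi\bigl(\phi(b^*b)-|\phi(b)|^2\bigr).
$$
A maximizing state has the required properties.
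\end{proof}

Our examples are algebras of matrix sequences with prescribed behavior at infinity. Algebras of this kind are a standard source of examples in the subject, {\it cf.}\ \cite{KLR67,Som93}.

\begin{defn}
\label{defn:AY}
Let $Y\subset\C$ be a non-empty compact set in which any two points are joined by a finite chain of points of $Y$ with steps of length at most $1$. A map $f:Y\to\C$, not necessarily continuous, is {\em admissible} if
$$
|f(u)-f(v)|\leq1\quad\text{whenever}\quad|u-v|\leq1.
$$
Choose a sequence $(u_k,v_k)$ in $E=\{(u,v)\in Y^2:|u-v|\leq1\}$ all of whose tails are dense in $E$. We define $A_Y$ to be the $C^*$-algebra of all pairs $(f,(a_k))\in C(Y)\oplus\ell^\infty(\N,M_2(\C))$ such that
$$
\lim_{k\to\infty}\bigl\|a_k-\diag(f(u_k),f(v_k))\bigr\|=0.
$$
\end{defn}

Thus $A_Y$ is an extension of $C(Y)$ by $c_0(\N,M_2(\C))$. It is unital, separable and noncommutative, and its irreducible representations have dimension at most two.

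\begin{prop}
\label{prop:AY}
We have
$$
K(A_Y)=\max\Bigl\{\frac12,\ \sup_f\,\rad f(Y)\Bigr\},
$$
where $f$ runs over the continuous admissible maps $Y\to\C$. The same formula holds for $K_s(A_Y)$ if $f$ is required to be real-valued.
\end{prop}
\begin{proof}
If $(g,(c_k))$ is central, then all $c_k$ are scalars, so that $g(u_k)-g(v_k)\to0$. Hence $g(u)=g(v)$ for all $(u,v)\in E$, and $g$ is constant. The center therefore consists of the pairs $(\lambda,(\lambda_k))$ of scalars with $\lambda_k\to\lambda$. Moreover, for $a=(f,(a_k))$ Equation \eqref{eq:stampfli} reads $\|\ad a\|=2\sup_kr(a_k)$.

Let $f$ be continuous and admissible, and take $a_k=\diag(f(u_k),f(v_k))$. Then $\|\ad a\|\leq1$ and $d(a,Z(A_Y))\geq\rad f(Y)$. This proves one inequality.

Conversely, let $a=(f,(a_k))$ satisfy $\|\ad a\|\leq1$. Then $r(a_k)\leq\frac12$ for all $k$. Thus $\limsup_k|f(u_k)-f(v_k)|\leq1$, which implies that $f$ is admissible. Let $\lambda$ be the center of the smallest disc containing $f(Y)$, and let $\epsilon>0$. There is an $N$ such that $\|a_k-\lambda\|\leq\rad f(Y)+\epsilon$ for $k>N$. Put $\lambda_k=\lambda$ for $k>N$, and choose $\lambda_k$ with $\|a_k-\lambda_k\|\leq\frac12$ for $k\leq N$. The central element $(\lambda,(\lambda_k))$ has distance at most $\max\{\frac12,\rad f(Y)+\epsilon\}$ to $a$.

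In both arguments self-adjoint elements correspond to real-valued $f$.
\end{proof}

\begin{ex}
If $Y$ consists of the three vertices of an equilateral triangle of side $1$, then Jung's theorem gives $K(A_Y)=1/\sqrt3$, whereas $K_s(A_Y)=1/2$.
\end{ex}

\begin{ex}
\label{ex:path}
Let $Y=\{0,1,\ldots,n\}$ with $n\geq1$. The image of an admissible map lies on a polygonal path of length at most $n$, and hence within distance $n/2$ of the midpoint of that path. The inclusion $Y\subset\R$ attains this bound, so that $K(A_Y)=K_s(A_Y)=n/2$.
\end{ex}

\section{Localization over the center}
\label{sect:localization}
Write $Z(A)=C(X)$. For $x\in X$, let $I_x$ be the closed ideal of $A$ generated by the central elements vanishing at $x$, and let $a(x)$ be the image of $a$ in the fiber $A/I_x$. Then $x\mapsto\|a(x)\|$ is upper semi-continuous and $\|a\|=\sup_x\|a(x)\|$, see \cite[Appendix C]{Wil07}.

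A {\em Glimm class} in a topological space is an equivalence class of points that are not separated by continuous complex functions. By the Dauns--Hofmann theorem, the Glimm classes in $\Prim A$ are the sets
$$
G_x=\{P\in\Prim A:I_x\subset P\};\qquad(x\in X).
$$
Recall also that $\Prim A$ is compact, that $P\mapsto\|a+P\|$ is lower semi-continuous, and that $\|a(x)\|=\sup_{P\in G_x}\|a+P\|$. The following formula is known from the work of Somerset \cite{Som93,Som94}. We include the short proof.

\begin{prop}
\label{prop:distance}
For $a\in A$ we have $d(a,Z(A))=\sup_{x\in X}r(a(x))$.
\end{prop}
\begin{proof}
Central elements are scalar in each fiber, which gives the inequality $\geq$. Let $\rho>\sup_xr(a(x))$. By upper semi-continuity there are a finite open cover $(V_i)$ of $X$ and scalars $\lambda_i$ such that $\|a(x)-\lambda_i\|<\rho$ for $x\in V_i$. If $(\chi_i)$ is a subordinate partition of unity, then $\|a-\sum_i\lambda_i\chi_i\|\leq\rho$.
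\end{proof}

\begin{defn}
A {\em labelled cover} of a topological space $\Omega$ is a finite family of pairs $(U_i,z_i)$, where the $U_i$ are open sets covering $\Omega$ and the $z_i$ are complex numbers, such that
$$
\rad\{z_i:\omega\in U_i\}\leq\tfrac12;\qquad(\omega\in\Omega).
$$
A finite set $S\subset\C$ is {\em realized} by this cover if $S=\{z_{i_1},\ldots,z_{i_m}\}$ and there are distinct points $\omega_j\in U_{i_j}$, $j=1,\ldots,m$, that lie in a single Glimm class. We denote by $\kappa(\Omega)$ the supremum of $\rad S$ over all sets $S$ realized by labelled covers of $\Omega$.
\end{defn}

\subsection{From covers to elements}

\begin{prop}
\label{prop:lower}
Let $S$ be realized by a labelled cover $(U_i,z_i)$ of $\Prim A$. Then there is an $a\in A$ with $\|\ad a\|\leq1$ and $d(a,Z(A))\geq\rad S$. If all labels are real, $a$ can be chosen self-adjoint.
\end{prop}
\begin{proof}
After repeating and renumbering members of the cover we may assume that $S=\{z_1,\ldots,z_m\}$, with distinct $P_j\in U_j\cap G_x$ for $j\leq m$. Let $J_i$ be the closed ideal corresponding to $U_i$, so that $P\in U_i$ if and only if $J_i\not\subset P$. Since $\sum_iJ_i=A$, there are positive $g_i\in J_i$ with $\sum_ig_i=1$.

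For $j\leq m$ choose an irreducible representation $\pi_j$ with kernel $P_j$ and a unit vector $\xi_j$, and let $\phi_j$ be the corresponding state. The $\pi_j$ are pairwise inequivalent, and $\pi_j$ is irreducible on $J_j$. Kadison's transitivity theorem \cite[2.8.3]{Dix77} and functional calculus provide positive elements $u_j\in J_j$ and $v_j\in A$ such that
$$
\pi_j(u_j)\xi_j=\xi_j,\qquad \pi_l(v_j)\xi_l=\delta_{jl}\,\xi_l;\qquad(j,l\leq m).
$$
Put $e_j=v_ju_jv_j$ for $j\leq m$ and $e_i=0$ for $i>m$, and let $e=\sum_ie_i$. Define
$$
k_i=(1-e)g_i(1-e)+e_i\in J_i,\qquad k=\sum_ik_i=(1-e)^2+e\geq\tfrac34 .
$$
Both $\pi_j(e)$ and $\pi_j(k)$ fix $\xi_j$. Hence the positive elements $t_i=k^{-1/2}k_ik^{-1/2}$ satisfy
$$
t_i\in J_i,\qquad\sum_it_i=1,\qquad\phi_j(t_i)=\delta_{ij}.
$$

Now let $a=\sum_iz_it_i$. Given $P\in\Prim A$, choose $\lambda$ such that $|z_i-\lambda|\leq\frac12$ whenever $P\in U_i$. For the other indices we have $t_i\in P$, so that
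$$
\|a-\lambda+P\|\leq\Bigl\|\sum_{i:\,P\in U_i}t_i^{1/2}(z_i-\lambda)\,t_i^{1/2}\Bigr\|\leq\frac12 .
$$
By \eqref{eq:stampfli} we get $\|\ad a\|\leq1$. On the other hand, if $c\in Z(A)$, then $\phi_j(a-c)=z_j-c(x)$ for all $j\leq m$. Therefore $\|a-c\|\geq\rad S$.
\end{proof}

\subsection{From elements to covers}
In the converse direction we have to replace each operator $a+P$, which need not be normal, by a single complex number.

\begin{prop}
\label{prop:upper}
If $\|\ad a\|\leq1$, then $r(a(x))\leq\max\{\frac12,\kappa(\Prim A)\}$ for all $x\in X$.
\end{prop}
\begin{proof}
Suppose that $\frac12<\rho_0<r(a(x))$. It suffices to prove that $\kappa(\Prim A)\geq\rho_0$. The compact sets $\{\lambda:\|a-\lambda+P\|\leq\rho_0\}$ with $P\in G_x$ have empty intersection. Hence there are distinct $P_1,\ldots,P_m\in G_x$ such that the image $b$ of $a$ in $\bigoplus_jA/P_j$ satisfies $\rho:=r(b)>\rho_0$. After adding a scalar to $a$ we have $\|b\|=\rho$.

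Write the state of Lemma \ref{lma:state} as a convex combination $\sum_j\tau_j\phi_j$ of states $\phi_j$ on $A/P_j$, and discard the indices with $\tau_j=0$. We regard $\phi_j$ as a state on $A$ and put $w_j=\phi_j(a)$. Then
$$
\phi_j(a^*a)=\rho^2,\qquad|w_j|\leq\rho,\qquad\sum_j\tau_jw_j=0.
$$
For $P\in\Prim A$ consider
$$
\Lambda_P=\{\lambda\in\C:\|a-\lambda+P\|\leq\tfrac12\},
$$
which is non-empty by \eqref{eq:stampfli}. For $\lambda\in\Lambda_{P_j}$ we have
$$
\rho^2-2\re(\overline{w_j}\lambda)+|\lambda|^2=\phi_j\bigl((a-\lambda)^*(a-\lambda)\bigr)\leq\tfrac14 .
$$
Since $\rho>\frac12$, this forces $\re(\overline{w_j}\lambda)>0$. In particular $w_j\neq0$, and the left-hand side does not increase when $w_j$ is replaced by $z_j:=\rho\,w_j/|w_j|$. That is,
\begin{equation}
\label{eq:zj}
|z_j-\lambda|\leq\tfrac12;\qquad(\lambda\in\Lambda_{P_j}).
\end{equation}
The points $z_j$ lie on the circle $|z|=\rho$ and have $0$ in their convex hull. Hence the set $S$ of these points has $\rad S=\rho$.

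Fix $\epsilon>0$, and for $z\in\C$ define
$$
U(z)=\{P\in\Prim A:|z-\lambda|<\tfrac12+\epsilon\text{ for all }\lambda\in\Lambda_P\}.
$$
This set is open. Indeed, $P\in U(z)$ means that the lower semi-continuous function $(P,\lambda)\mapsto\|a-\lambda+P\|$ exceeds $\frac12$ for all $\lambda$ in the compact set given by $|\lambda|\leq\|a\|+1$ and $|z-\lambda|\geq\frac12+\epsilon$. The sets $U(z)$ cover $\Prim A$, because $P\in U(\psi(a))$ for any state $\psi$ vanishing on $P$. Choose a finite subcover, and add to it the sets $U(z_j)$. By \eqref{eq:zj} we have $P_j\in U(z_j)$.

Give $U(z)$ the label $z/(1+2\epsilon)$. If $P\in\Prim A$ and $\lambda\in\Lambda_P$, then the labels of all sets containing $P$ are within distance $\frac12$ of $\lambda/(1+2\epsilon)$. We thus have a labelled cover that realizes $S/(1+2\epsilon)$. Letting $\epsilon\to0$ we find $\kappa(\Prim A)\geq\rho>\rho_0$.
\end{proof}

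\begin{thm}
\label{thm:formula}
For every noncommutative unital $C^*$-algebra $A$,
$$
K(A)=\max\bigl\{\tfrac12,\ \kappa(\Prim A)\bigr\}.
$$
\end{thm}
\begin{proof}
The inequality $\geq$ follows from Proposition \ref{prop:lower} and $K(A)\geq\frac12$. The inequality $\leq$ follows from Propositions \ref{prop:distance} and \ref{prop:upper}.
\end{proof}

\begin{corl}
\label{corl:top}
If $A$ and $B$ are noncommutative unital $C^*$-algebras with homeomorphic primitive ideal spaces, then $K(A)=K(B)$. This applies in particular if $A$ and $B$ are Morita equivalent.
\end{corl}

The formula also gives the general bound on $K(A)$ that we need. Estimates of this type go back to \cite{Som94,AS04}, and we claim no novelty for it.

\begin{corl}
\label{corl:jung}
For every unital $C^*$-algebra, $K_s(A)\leq K(A)\leq\frac2{\sqrt3}K_s(A)$.
\end{corl}
\begin{proof}
We may assume that $A$ is noncommutative, so that $K_s(A)\geq\frac12$. Let $S$ be realized by a labelled cover of $\Prim A$. For $\theta\in\R$, replacing each label $z$ by $\re(e^{i\theta}z)$ gives a labelled cover with real labels. By Proposition \ref{prop:lower}, every orthogonal projection of $S$ onto a line has diameter at most $2K_s(A)$. Hence $\diam S\leq2K_s(A)$, and the claim follows from Jung's theorem and Theorem \ref{thm:formula}.
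\end{proof}

\section{Admissible maps on a triangle}
\label{sect:triangle}
Throughout this section $T\subset\C$ is the solid equilateral triangle with vertices
$$
p_0=0,\qquad p_1=s,\qquad p_2=se^{i\pi/3},
$$
where $s\geq1000$ is a real number. Indices of vertices are read modulo $3$. Since $T$ is convex, any admissible map $f:T\to\C$ satisfies
\begin{equation}
\label{eq:ceil}
|f(u)-f(v)|\leq\bigl\lceil|u-v|\bigr\rceil;\qquad(u,v\in T).
\end{equation}
So $f$ is bounded, and it does not stretch segments of integer length. Other segments can be stretched. Our aim is to show that the circumradius of $T$ nevertheless cannot increase.

\subsection{An infinite web}
We build a path that starts at $p_0$ and heads for the vertices in cyclic order. Each step goes halfway to the next vertex, with a small deviation to the left that makes two distances integral. Put $x_0=p_0$, and for $k\geq1$ define
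\begin{gather*}
D_k=|p_k-x_{k-1}|,\qquad m_k=\lceil D_k/2\rceil,\qquad h_k=\sqrt{m_k^2-D_k^2/4},\\
\nu_k=i\,\frac{p_k-x_{k-1}}{D_k},\qquad x_k=\frac{x_{k-1}+p_k}2+h_k\nu_k .
\end{gather*}
By construction,
\begin{equation}
\label{eq:integer}
|x_k-x_{k-1}|=|x_k-p_k|=m_k\in\N.
\end{equation}
We write $u\wedge v=\im(\overline uv)$ and
$$
\Delta_k=(p_k-x_k)\wedge(x_{k+1}-x_k).
$$

\begin{lma}
\label{lma:points}
The points $x_k$ are well defined and lie in $T$. With $h:=0.032\,s$ we have $h_k\leq h$ and $m_k\leq m_1\leq0.501\,s$ for all $k\geq1$. Moreover,
$$
\Delta_1\geq0.184\,s^2,\qquad\Delta_k\geq0.068\,s^2\quad(k\geq2).
$$
\end{lma}
\begin{proof}
Let $\delta_j$ be the signed distance to the side of $T$ opposite to $p_j$, taken positive in the interior of $T$. This is an affine function with gradient of length one. It equals $H=\sqrt3s/2\geq0.866\,s$ at $p_j$ and vanishes at the other two vertices.

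Suppose that $x_{k-1}\in T$ and $x_{k-1}\neq p_k$. Then $0<D_k\leq s=D_1$. Since $s\geq1000$, this gives
$$
m_k\leq m_1\leq s/2+1\leq0.501\,s,\qquad h_k^2\leq D_k+1\leq s+1\leq h^2 .
$$
Consequently, for every $j$,
\begin{equation}
\label{eq:recursion}
\delta_j(x_k)\geq\tfrac12\bigl(\delta_j(x_{k-1})+\delta_j(p_k)\bigr)-h.
\end{equation}
We claim that for all $k\geq1$
\begin{equation}
\label{eq:induction}
x_k\in T,\qquad\delta_k(x_k)\geq0.401\,s,\qquad\delta_{k-1}(x_k)\geq0.1685\,s.
\end{equation}
Note that this implies $x_k\neq p_{k+1}$, so that the construction continues. For $k=1$, Equation \eqref{eq:recursion} shows that both $\delta_0(x_1)$ and $\delta_1(x_1)$ are at least $H/2-h\geq0.401\,s$, while $\delta_2(x_1)=h_1\geq0$. If \eqref{eq:induction} holds for $k-1$, then \eqref{eq:recursion} yields
\begin{align*}
\delta_k(x_k)&\geq H/2-h\geq0.401\,s,\\
\delta_{k-1}(x_k)&\geq0.2005\,s-h=0.1685\,s,\\
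\delta_{k-2}(x_k)&\geq0.08425\,s-h>0 .
\end{align*}
This proves the claim.

Finally, $x_{k+1}-x_k=\frac12(p_{k+1}-x_k)+h_{k+1}\nu_{k+1}$. Twice the area of the triangle with vertices $x_k,p_k,p_{k+1}$ is
$$
(p_k-x_k)\wedge(p_{k+1}-x_k)=s\,\delta_{k-1}(x_k).
$$
Hence
$$
\Delta_k\geq\tfrac12s\,\delta_{k-1}(x_k)-hm_1\geq\tfrac12s\,\delta_{k-1}(x_k)-0.0161\,s^2 .
$$
It remains to insert $\delta_0(x_1)\geq0.401\,s$ and \eqref{eq:induction}.
\end{proof}

Next, we give the segment $[x_{k-1},x_k]$ a weight $c_k$ and the segment $[x_k,p_k]$ a weight $b_k$. We set $c_1=1$ and impose the {\em equilibrium condition}
\begin{equation}
\label{eq:equilibrium}
c_k(x_{k-1}-x_k)+b_k(p_k-x_k)+c_{k+1}(x_{k+1}-x_k)=0;\qquad(k\geq1).
\end{equation}
Since $\Delta_k\neq0$, this determines real numbers $b_k$ and $c_{k+1}$ from $c_k$.

\begin{lma}
\label{lma:weights}
All weights $b_k$ and $c_k$ are non-negative, and
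$$
b_1+c_1\geq1.82,\qquad\sum_{k\geq2}(b_k+c_k)\leq0.9 .
$$
\end{lma}
\begin{proof}
We have $(x_{k-1}-x_k)+(p_k-x_k)=-2h_k\nu_k$. Thus \eqref{eq:equilibrium} is equivalent to
$$
(b_k-c_k)(p_k-x_k)+c_{k+1}(x_{k+1}-x_k)=2c_kh_k\nu_k .
$$
As $(p_k-x_k)\wedge\nu_k=D_k/2$, Cramer's rule gives
$$
c_{k+1}=\frac{h_kD_k}{\Delta_k}\,c_k,\qquad b_k-c_k=\frac{2h_k\,\nu_k\wedge(x_{k+1}-x_k)}{\Delta_k}\,c_k .
$$
Both $D_k$ and $2|x_{k+1}-x_k|$ are at most $2m_1$. It follows inductively that
$$
0\leq c_{k+1}\leq q_kc_k,\qquad|b_k-c_k|\leq q_kc_k,\qquad\text{where }q_k=\frac{2hm_1}{\Delta_k}.
$$
By Lemma \ref{lma:points} we have $2hm_1\leq0.0321\,s^2$, so that $q_1\leq0.18$ and $q_k\leq\frac12$ for $k\geq2$. Therefore all $b_k$ are non-negative, $b_1\geq0.82$ and $\sum_{k\geq2}c_k\leq0.36$. Since $b_k+c_k\leq\frac52c_k$ for $k\geq2$, the last inequality follows as well.
\end{proof}

We call this countable family of weighted segments the {\em web}. For a segment $e$ of the web, let $w_e$ be its weight, $|e|$ its length and $\theta_e$ its angle with the real axis. The next lemma expresses that the web mostly pulls in the direction of the side $[p_0,p_1]$.

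\begin{lma}
\label{lma:gamma}
We have
$$
\gamma:=\frac{\sum_ew_e|e|^2\cos2\theta_e}{\sum_ew_e|e|^2}\geq\frac14 .
$$
\end{lma}
\begin{proof}
The two segments with $k=1$ contribute $W=(b_1+c_1)m_1^2$ to the denominator. They satisfy $|\sin\theta_e|=h_1/m_1\leq0.064$, and hence $\cos2\theta_e\geq0.99$. By Lemmas \ref{lma:points} and \ref{lma:weights}, all other segments together contribute $W'\leq0.9\,m_1^2\leq W/2$. Thus
$$
\gamma\geq\frac{0.99\,W-W'}{W+W'}\geq\frac{0.49}{1.5}>\frac14 .
$$
\end{proof}

\subsection{The circumradius inequality}
We first apply the web to the images of the three vertices.

\begin{prop}
\label{prop:vertices}
Every admissible map $f:T\to\C$ satisfies
$$
2|f(p_0)-f(p_1)|^2+|f(p_1)-f(p_2)|^2+|f(p_2)-f(p_0)|^2\leq4s^2 .
$$
\end{prop}
\begin{proof}
Write $f=L+g$, where $L$ is the real affine map that agrees with $f$ at the vertices. Then $g$ is bounded and vanishes at the vertices. Let $\ell$ be the linear part of $L$, and consider the real quadratic form
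$$
Q(u)=|\ell u|^2-|u|^2 .
$$
Let $e=[u,v]$ be a segment of the web. It lies in $T$ and has integer length by \eqref{eq:integer}, so \eqref{eq:ceil} gives $|\ell(u-v)+g(u)-g(v)|^2\leq|u-v|^2$. Expanding the square and dropping the term $|g(u)-g(v)|^2$, we obtain
$$
Q(u-v)+2\bigl\langle\ell(u-v),\,g(u)-g(v)\bigr\rangle\leq0,
$$
in terms of the Euclidean inner product. Multiply by $w_e\geq0$ and sum over the web. All series converge absolutely by Lemma \ref{lma:weights}. For $k\geq1$, the terms containing $g(x_k)$ add up to
$$
2\Bigl\langle\ell\bigl(c_k(x_k-x_{k-1})+b_k(x_k-p_k)+c_{k+1}(x_k-x_{k+1})\bigr),\,g(x_k)\Bigr\rangle,
$$
which is zero by \eqref{eq:equilibrium}. The terms containing $g(x_0)$ or $g(p_k)$ vanish as well. We conclude that
\begin{equation}
\label{eq:energy}
\sum_ew_e|e|^2\,Q(e^{i\theta_e})\leq0 .
\end{equation}

Now write $Q(e^{i\theta})=\mu+\alpha\cos2\theta+\beta\sin2\theta$. The above argument applies equally to the image of the web under any symmetry of $T$. The reflection that exchanges $p_0$ and $p_1$ preserves $\cos2\theta_e$ and changes the sign of $\sin2\theta_e$. Adding \eqref{eq:energy} to its reflected version therefore gives
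\begin{equation}
\label{eq:mu-alpha}
\mu+\gamma\alpha\leq0 .
\end{equation}
Put $Q_j=Q((p_{j+1}-p_j)/s)$. Then $Q_0=\mu+\alpha$ and $Q_0+Q_1+Q_2=3\mu$. Equation \eqref{eq:mu-alpha} says that $\mu+\gamma(Q_0-\mu)\leq0$, and by rotating the web we get the same inequality for $Q_1$ and $Q_2$. The sum of these three inequalities is $3\mu\leq0$. Since $\gamma\geq\frac14$ by Lemma \ref{lma:gamma},
$$
2Q_0+Q_1+Q_2=4\mu+\alpha=\frac1\gamma(\mu+\gamma\alpha)+\Bigl(4-\frac1\gamma\Bigr)\mu\leq0 .
$$
This is the claim, because $s^2Q_j=|f(p_{j+1})-f(p_j)|^2-s^2$.
\end{proof}

The coefficients $2,1,1$ are those needed to control the circumradius.

\begin{lma}
\label{lma:acute}
An acute triangle with sides $l_1\geq l_2\geq l_3$ and circumradius $\rho$ satisfies
$$
12\rho^2\leq2l_1^2+l_2^2+l_3^2 .
$$
\end{lma}
\begin{proof}
Let $\vartheta_1\geq\vartheta_2\geq\vartheta_3$ be the angles, so that $\pi/3\leq\vartheta_1<\pi/2$. From $l_j=2\rho\sin\vartheta_j$ we get
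$$
2l_1^2+l_2^2+l_3^2=4\rho^2\Bigl(3+\cos\vartheta_1\bigl(\cos(\vartheta_2-\vartheta_3)-2\cos\vartheta_1\bigr)\Bigr).
$$
Now $0\leq\vartheta_2-\vartheta_3\leq3\vartheta_1-\pi<\pi/2$ and $0<\cos\vartheta_1\leq\frac12$. Hence
$$
\cos(\vartheta_2-\vartheta_3)\geq-\cos3\vartheta_1=\cos\vartheta_1\,(3-4\cos^2\vartheta_1)\geq2\cos\vartheta_1,
$$
which proves the lemma.
\end{proof}

\begin{thm}
\label{thm:triangle}
Let $T$ be a solid equilateral triangle of side $s\geq1000$. Then every admissible map $f:T\to\C$ satisfies
$$
\rad f(T)\leq\frac s{\sqrt3}=\rad T.
$$
\end{thm}
\begin{proof}
By Helly's theorem it suffices to bound the radius $\rho$ of the set $\{f(y_0),f(y_1),f(y_2)\}$ for arbitrary $y_0,y_1,y_2\in T$. Let $l_1\geq l_2\geq l_3$ be the mutual distances of these three images, numbering the points so that $l_1=|f(y_0)-f(y_1)|$.

If the images do not form an acute triangle, then \eqref{eq:ceil} gives
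$$
\rho=\frac{l_1}2\leq\frac{s+1}2\leq\frac s{\sqrt3}.
$$
Otherwise $\rho$ is their circumradius. Since $\diam T=s$, the assignment $p_j\mapsto y_j$ is $1$-Lipschitz. Kirszbraun's theorem \cite{Kir34} states that any $1$-Lipschitz map from a subset of the plane to the plane extends to a $1$-Lipschitz map on the whole plane. Composing such an extension with the nearest point projection onto $T$, we obtain a $1$-Lipschitz map $\sigma:T\to T$ with $\sigma(p_j)=y_j$. Then $f\circ\sigma$ is admissible. Lemma \ref{lma:acute} and Proposition \ref{prop:vertices} now give
$$
12\rho^2\leq2l_1^2+l_2^2+l_3^2\leq4s^2,
$$
as required.
\end{proof}

\section{The range of the constant}
We can now compute both constants for the algebra $A_T$ of Definition \ref{defn:AY}.

\begin{thm}
\label{thm:AT}
If $T$ is a solid equilateral triangle of side $s\geq1000$, then
$$
K(A_T)=\frac s{\sqrt3},\qquad K_s(A_T)=\frac{\lceil s\rceil}2 .
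$$
\end{thm}
\begin{proof}
We use Proposition \ref{prop:AY}. The inclusion $T\subset\C$ is continuous and admissible, so $K(A_T)\geq s/\sqrt3$. Theorem \ref{thm:triangle} gives the opposite inequality.

Let $n=\lceil s\rceil$. By \eqref{eq:ceil} the image of a real-valued admissible map has diameter at most $n$, so that $K_s(A_T)\leq n/2$. For the converse, put $\tau=s-n+1\in(0,1]$. Define $\psi:\R\to\R$ by $\psi(t)=\min\{t/\tau,1\}$ for $0\leq t\leq1$ and $\psi(t+1)=\psi(t)+1$. This function is continuous and non-decreasing, and thus $|\psi(t)-\psi(t')|\leq1$ whenever $|t-t'|\leq1$. With $T$ placed as in Section \ref{sect:triangle}, the map $f(u)=\psi(\re u)$ is continuous and admissible. It satisfies $f(p_0)=0$ and $f(p_1)=n$, so $K_s(A_T)\geq n/2$.
\end{proof}

\begin{corl}
\label{corl:halfline}
Every real number $t\geq1000/\sqrt3$, in particular every $t\geq578$, is equal to $K(A)$ for some separable unital $C^*$-algebra $A$.
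\end{corl}

By Somerset's theorem \cite{Som93}, the finite positive values of $K_s(A)$ are the numbers $n/2$ with $n=\Orc(A)$ a positive integer. Our main result says that, for large $n$, Corollary \ref{corl:jung} is the only further restriction on the pair $(K_s(A),K(A))$.

\begin{thm}
\label{thm:range}
Let $n\geq1155$ be an integer and let $t$ be a real number. The following are equivalent:
\begin{enumerate}
\item $n/2\leq t\leq n/\sqrt3$.
\item There is a unital $C^*$-algebra $A$ with $K_s(A)=n/2$ and $K(A)=t$.
\item There is such an algebra that is separable and whose irreducible representations have dimension at most two.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Corollary \ref{corl:jung}. Assume (1) and put $s=\sqrt3\,t$. Then
$$
1000<\frac{1155\sqrt3}2\leq s\leq n .
$$
Let $T$ be a solid equilateral triangle of side $s$, and let
$$
A=A_T\oplus A_{\{0,1,\ldots,n\}}.
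$$
By Equation \eqref{eq:sum}, Example \ref{ex:path} and Theorem \ref{thm:AT} we have
$$
K(A)=\max\Bigl\{t,\frac n2\Bigr\}=t,\qquad K_s(A)=\max\Bigl\{\frac{\lceil s\rceil}2,\frac n2\Bigr\}=\frac n2 ,
$$
which proves (3).
\end{proof}

\begin{rem}
Finite configurations cannot give this result. If $Y$ is finite, the supremum in Proposition \ref{prop:AY} is defined by a first order formula over $\R$ with rational coefficients, which depends only on a finite graph. By the Tarski--Seidenberg theorem, $K(A_Y)$ is then an algebraic number.
\end{rem}

\section{Outlook}
We have not tried to optimize the bound $s\geq1000$, but some lower bound on $s$ is necessary in Theorem \ref{thm:triangle}. Indeed, the map constructed in the proof of Theorem \ref{thm:AT} exists for all $s>0$ and has an image of radius $\lceil s\rceil/2$. This exceeds $s/\sqrt3$ when, for instance, $6<s<7\sqrt3/2$.

Correspondingly, Corollary \ref{corl:jung} and Somerset's theorem show that $K(A)$ never lies strictly between $6/\sqrt3$ and $7/2$. The largest half-line of values of $K(A)$ therefore begins somewhere between $7/2$ and $1000/\sqrt3$. From $n=7$ onwards consecutive intervals $[n/2,n/\sqrt3]$ overlap, so the general bounds leave no further gaps. We do not know whether every number $t\geq7/2$ occurs.

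It also remains open where the discrete part of the range ends, and for which $n$ the algebras with $\Orc(A)=n$ first produce uncountably many values. By Theorem \ref{thm:formula}, these questions depend only on the labelled covers of primitive ideal spaces.

\end{document}
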